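\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\Bbbk}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Oq{\mathcal{O}}
\newcommand\Fq{\mathcal{F}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\chara}{char}

\title[Continued fractions and the $q$-difference Noether problem]{Continued fractions, the $q$-difference Noether problem and the quantum Gelfand-Kirillov conjecture for $\mathfrak{gl}_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Futorny and Hartwig that solves the $q$-difference Noether problem for the classical Weyl groups. The Euclidean algorithm, applied to a Lagrange interpolation polynomial, produces $q$-commuting generators of the invariants. All their relations come from one identity that is inherited at each step of the algorithm. The proof applies to every nonzero $q$. It works in any characteristic for $S_n$, and in any characteristic other than two for the remaining types. The explicit form of the quantum Gelfand-Kirillov conjecture for $\gl_N$ is then deduced directly from the Gelfand-Tsetlin formulas.
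\end{abstract}

\maketitle

\section{Introduction}

Noncommutative domains with complicated relations can have very simple skew fields of fractions. Gelfand and Kirillov \cite{GK} showed that the enveloping algebra of $\gl_N$ has the same skew field as a Weyl algebra over a field of rational functions. They conjectured this for all algebraic Lie algebras, which turned out to be false in general \cite{AOV,P}.

In the quantum version of their conjecture, Weyl algebras are replaced by algebras whose generators commute up to powers of $q$. The basic example over a field $\K$ is the quantum plane $\Oq_q(\K^2)=\K\langle x,y\mid yx=qxy\rangle$. Alev and Dumas \cite{AD} computed the skew fields of suitable forms of $U_q(\mathfrak{sl}_2)$ and $U_q(\mathfrak{sl}_3)$, and Fauquant-Millet \cite{FM} proved the conjecture for $\mathfrak{sl}_N$. For $\gl_N$, Futorny and Hartwig \cite{FH} obtained the following precise answer.

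\begin{thmI}
Let $q\in\C^\times$ not be a root of unity, and put $\K=\C(Z_1,\ldots,Z_N)$. Then, as $\C$-algebras,
\begin{equation}\label{eq:thmI}
\Frac U_q(\gl_N)\simeq
\Frac\Big(\Oq_q(\K^2)^{\otimes_\K(N-1)}\otimes_\K\Oq_{q^2}(\K^2)^{\otimes_\K(N-1)(N-2)/2}\Big).
\end{equation}
\end{thmI}

They derived it from their main result, which concerns invariants of Weyl groups. For any field $\K$ and $\bar q\in(\K^\times)^n$ put
\[
\Fq_{\bar q,n}=\Frac\big(\Oq_{q_1}(\K^2)\otimes_\K\cdots\otimes_\K\Oq_{q_n}(\K^2)\big),
\]
and write $\Fq_{q,n}$ when $\bar q=(q,\ldots,q)$. Let $x_i,y_i$ be the generators of the $i$th factor. The group $W(B_n)=W(C_n)$ acts on $\Fq_{q,n}$ by permuting the pairs $(x_i,y_i)$ and by sign changes $(x_i,y_i)\mapsto(\epsilon_ix_i,\epsilon_iy_i)$. It contains $S_n$ and the subgroup $W(D_n)$ defined by $\epsilon_1\cdots\epsilon_n=1$. The \emph{$q$-difference Noether problem} asks whether the invariants of these groups have the form $\Fq_{\bar q,n}$ with each $q_i$ a power of $q$.

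\begin{thmII}
Let $\K$ be a field and $q\in\K^\times$. Let $W$ be $S_n$, $W(B_n)$ or $W(D_n)$, and assume $\chara\K\neq2$ in the last two cases. Then $\Fq_{q,n}^{W}\simeq\Fq_{\bar q,n}$ as $\K$-algebras, where
\[
\bar q=\begin{cases}
(q,q,\ldots,q)&\text{for } W=S_n,\\
(q^2,q^2,\ldots,q^2)&\text{for } W=W(B_n)=W(C_n),\\
(q,q^2,\ldots,q^2)&\text{for } W=W(D_n).
\end{cases}
\]
\end{thmII}

In \cite{FH} this is proved in characteristic zero. The case $q=1$ goes back to Mattuck \cite{Ma} and Miyata \cite{Mi}. Our purpose is to give short and complete proofs of both theorems.

The difficulty lies in the case of $S_n$. Hartwig's later extension to the groups $G(m,p,n)$ \cite{H} also takes this case as its input. Following Mattuck, the proof in \cite{FH} starts from the coefficients of $r_0(z)=\prod_i(z-x_i)$ and of the interpolation polynomial $r_1(z)$ with values $y_i$ at the points $x_i$. Three computations then show that the coefficients of $r_1$ commute, find their relations with the coefficients of $r_0$, and verify that a cubic substitution reproduces all these relations with $n-1$ in place of $n$.

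We start from the same two polynomials, but never compute a relation between their coefficients. Instead we observe that the quotient $f=r_0^{-1}r_1$ satisfies
\begin{equation}\label{eq:E}
\big(f(z)-f(w)\big)\big(zf(z)-wf(w)\big)=q\,\big(zf(z)-wf(w)\big)\big(f(z)-f(w)\big).
\end{equation}
Moreover, if a series $f$ satisfies \eqref{eq:E} and $f^{-1}=a+zg$ with $a$ constant, then $ag=qga$ and $g$ again satisfies \eqref{eq:E}. So the terms of the continued fraction of $f$ commute up to factors $q^{\pm1}$. These two facts, Lemmas \ref{lem:start} and \ref{lem:step}, take a few lines each and replace the three computations.

Generators of this kind are known in the theory of integrable systems. Di Francesco and Kedem solved the quantum $Q$-system by noncommutative continued fractions, including one of Stieltjes type whose weights satisfy relations like \eqref{eq:b} below \cite{DK1,D}. They represented that system by symmetric $q$-difference operators \cite{DK2}, and up to normalization the coefficients of our $f$ are their first order operators. Equation \eqref{eq:E} is a factorized form of the exchange relation for the Drinfeld current of $U_{\sqrt q}(\widehat{\mathfrak{sl}}_2)$, which they connected with the $Q$-system in \cite{DK3}. Schrader and Shapiro \cite[Sec.~6]{SS} identified an algebra of such operators with a quantum cluster algebra by means of a Whittaker transform. These works give other routes to $q$-commuting invariants, through identities for operators of all orders or through Whittaker functions. We need neither. Our inductive step also has a classical model, namely the Poisson brackets on rational functions of Faybusovich and Gekhtman \cite{FG} and Vaninsky's use of the invariance of the Atiyah-Hitchin bracket under linear fractional transformations \cite{V}. What appears to be new here is the direct induction based on \eqref{eq:E}.

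The passage to types $B$ and $D$, and the idea of deducing Theorem I from type $D$ through the Gelfand-Tsetlin formulas, are taken from \cite{FH}. We carry out both steps with two elementary lemmas on skew fields. As a result, Theorem I no longer needs Galois rings, generic Gelfand-Tsetlin modules or the Harish-Chandra isomorphism. Apart from elementary algebra, we quote only a standard inequality for the Gelfand-Kirillov dimension and, for Theorem I, the classical facts in Section \ref{sec:Uq}.

\section{Preliminaries}

\subsection{Notation}
Algebras and skew subfields are taken over $\K$. A Noetherian domain $A$ has a skew field of fractions $\Frac A$. We use the following fact \cite[Prop.~3.15]{KL}: if $I$ is a nonzero proper ideal of a domain $A$, then
\begin{equation}\label{eq:GK}
\GKdim(A/I)\le\GKdim(A)-1.
\end{equation}
For subrings $L,D$ of a ring, $LD$ is the set of finite sums of products $ld$ with $l\in L$ and $d\in D$. The indeterminates $z,w$ are central. If $F$ is a skew field, then $F[[z,w]]$ is a domain in which every series with nonzero constant term is invertible.

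\subsection{The algebra \texorpdfstring{$U_q(\gl_N)$}{Uq(glN)}}\label{sec:Uq}
This subsection is used only for Theorem I. Let $q\in\C^\times$ not be a root of unity. Let $U=U_q(\gl_N)$ be the usual quantized enveloping algebra over $\C$, with generators $E_m^\pm$ $(1\le m<N)$ and $K_m^{\pm1}$ $(1\le m\le N)$, normalized so that
\[
K_iE_m^\pm K_i^{-1}=q^{\pm(\delta_{im}-\delta_{i,m+1})}E_m^\pm,\qquad
[E_m^+,E_m^-]=\{K_mK_{m+1}^{-1}\}.
\]
Here and below $\{t\}=(t-t^{-1})/(q-q^{-1})$. It is a standard consequence of the PBW theorem that $U$ is a Noetherian domain with $\GKdim U=N^2$; see \cite{BG,Mc}.

A \emph{tableau} is an integer array $\mu=(\mu_{mi})_{1\le i\le m\le N}$ with $\mu_{m+1,i}\ge\mu_{mi}\ge\mu_{m+1,i+1}$. If $R$ is a rational function of variables $x_{mi}$, we write $R(\mu)$ for its value at $x_{mi}=q^{\mu_{mi}-i}$. Put $\theta_0=1$ and
\begin{equation}\label{eq:A}
\theta_m=x_{m1}\cdots x_{mm},\qquad
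A_{mi}^\pm=\mp\frac{\prod_{j=1}^{m\pm1}\{x_{m\pm1,j}/x_{mi}\}}{\prod_{j\le m,\,j\ne i}\{x_{mj}/x_{mi}\}}.
\end{equation}

\begin{thm}[Gelfand-Tsetlin formulas, \cite{J,UTS}]\label{thm:GT}
The tableaux with a given $N$th row index a basis $[\mu]$ of a $U$-module in which
\[
E_m^\pm[\mu]=\sum_{i=1}^mA_{mi}^\pm(\mu)\,[\mu\pm\delta^{mi}],\qquad
K_m[\mu]=q^m(\theta_m/\theta_{m-1})(\mu)\,[\mu].
\]
Here $\delta^{mi}$ has entry $1$ in position $(m,i)$ and $0$ elsewhere, and terms indexed by arrays that are not tableaux are omitted.
\end{thm}

\subsection{Invariants of quantum Weyl fields}\label{sec:fields}
Consider the algebra with generators $x_1,\ldots,x_s$ and $y_1,\ldots,y_{s'}$, where $s'\le s$, in which $y_ix_i=qx_iy_i$ and all other pairs of generators commute. We call its elements polynomials. Let $F$ be its skew field of fractions and let $L=\K(x_1,\ldots,x_s)$, so that $y_iL=Ly_i$. Let $G$ be a finite group of automorphisms of $F$ that permutes the $x_i$ up to sign and permutes the $y_i$ up to sign.

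The two lemmas below are versions of familiar arguments. The first is Galois descent, and plays the role that \cite[Prop.~4.1]{FO} plays in \cite{FH}. The second is a comparison of growth.

\begin{lem}\label{lem:descent}
Let $L'\subseteq L$ be a $G$-stable subfield, and let $D$ be a skew field with $(L')^G\subseteq D\subseteq F^G$.
\begin{enumerate}[{\rm(a)}]
\item Every $G$-invariant element of $L'D$ lies in $D$.
\item If $L'=L$ and all $y_i$ lie in $LD$, then $D=F^G$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The left $L'$-space $L'D$ has a basis consisting of elements of $D$. The coordinates of an invariant element in this basis are invariant, because they are unique. Hence they lie in $(L')^G\subseteq D$.

(b) Since $L$ is finite over $L^G\subseteq D$, the right $D$-space $LD$ is finite-dimensional. It is stable under left multiplication by $L$, and also by $y_i$, because $y_iLD=Ly_iD\subseteq LD$. Left multiplication by a nonzero polynomial $p$ is therefore an injective, hence bijective, $D$-linear map of $LD$. So $p^{-1}p'\in LD$ for every polynomial $p'$, that is, $LD=F$. Now apply (a).
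\end{proof}

\begin{lem}\label{lem:growth}
Let $A$ be a Noetherian domain with $\GKdim A\le d:=s+s'$. Let $\varphi:A\to F^G$ be an algebra homomorphism whose image generates $F^G$ as a skew field. Then $\varphi$ is injective, and so $\Frac A\simeq F^G$.
\end{lem}
\begin{proof}
For a nonzero polynomial $p$, let $\nu(p)\in\Z^d$ be its lexicographically largest exponent. The rule $\nu(p^{-1}p')=\nu(p')-\nu(p)$ extends $\nu$ to a homomorphism $F^\times\to\Z^d$. Elements with distinct values of $\nu$ are linearly independent over $\K$, as one sees by clearing denominators.

The elementary symmetric polynomials in the $x_i^2$, together with those in the $y_i^2$, are $d$ invariants whose values under $\nu$ are linearly independent. Since $B=\varphi(A)$ is a Noetherian domain, every invariant is a quotient of elements of $B$. Hence $B$ also contains elements $\beta_1,\ldots,\beta_d$ with linearly independent values. The monomials $\beta_1^{k_1}\cdots\beta_d^{k_d}$ are then linearly independent over $\K$, so $\GKdim B\ge d$. By \eqref{eq:GK}, $\ker\varphi=0$.
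\end{proof}

In particular, the lemma applies when $A$ is a tensor product of quantum planes and polynomial rings with $d$ generators in all.

\section{The \texorpdfstring{$q$}{q}-difference Noether problem for the symmetric group}\label{sec:Sn}

In this section $\K$ and $q\in\K^\times$ are arbitrary, $F=\Fq_{q,n}$, and $L=\K(x_1,\ldots,x_n)$. Put
\begin{equation}\label{eq:r01}
r_0(z)=\prod_{i=1}^n(z-x_i),\qquad
r_1(z)=\sum_{i=1}^n\Big(\prod_{j\ne i}\frac{z-x_j}{x_i-x_j}\Big)y_i=\sum_{l=0}^{n-1}z^lt_l .
\end{equation}
Both polynomials have coefficients in $F^{S_n}$. By Lagrange interpolation,
\begin{equation}\label{eq:interp}
y_i=\sum_{l=0}^{n-1}x_i^lt_l,\qquad i=1,\ldots,n.
\end{equation}

\subsection{The exchange relation}

\begin{lem}\label{lem:start}
The series $f=r_0^{-1}r_1\in F[[z]]$ satisfies \eqref{eq:E}.
\end{lem}
\begin{proof}
We have $f(z)=\sum_i(z-x_i)^{-1}\prod_{j\ne i}(x_i-x_j)^{-1}\,y_i$. Hence
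\[
f(z)-f(w)=(w-z)\sum_iv_i,\qquad zf(z)-wf(w)=(w-z)\sum_ix_iv_i,
\]
where $v_i=(z-x_i)^{-1}(w-x_i)^{-1}\prod_{j\ne i}(x_i-x_j)^{-1}\,y_i$. Since $v_ix_j=q^{\delta_{ij}}x_jv_i$,
\[
\Big(\sum_iv_i\Big)\Big(\sum_jx_jv_j\Big)-q\Big(\sum_ix_iv_i\Big)\Big(\sum_jv_j\Big)=\sum_{i\ne j}(x_j-qx_i)v_iv_j.
\]
Fix $i\ne j$. Write $v_i=c\,(x_i-x_j)^{-1}y_i$ and $v_j=c'(x_j-x_i)^{-1}y_j$, where $c,c'\in L[[z,w]]$, $c$ does not involve $x_j$, and $c'$ does not involve $x_i$. Then
\[
(x_j-qx_i)v_iv_j=\frac{cc'}{x_i-x_j}\,y_iy_j=-(x_i-qx_j)v_jv_i,
\]
so the terms of the last sum cancel in pairs.
\end{proof}

\begin{lem}\label{lem:step}
Suppose that $q\ne1$ and that a nonzero series $f\in F[[z]]$ satisfies \eqref{eq:E}. Then $f(0)\ne0$. If we write $f^{-1}=a+zg$ with $a\in F$ and $g\in F[[z]]$, then $ag=qga$, and $g$ satisfies \eqref{eq:E}.
\end{lem}
\begin{proof}
If $f(0)=0$, then \eqref{eq:E} at $w=0$ reads $zf^2=qzf^2$, which is impossible. So $u=f(z)$ and $v=f(w)$ are invertible. When expanded, \eqref{eq:E} becomes
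\[
\alpha\,uv+\beta\,vu+\gamma\,u^2+\delta\,v^2=0,
\]
with the central coefficients $\alpha=qz-w$, $\beta=qw-z$, $\gamma=(1-q)z$ and $\delta=(1-q)w$. Multiply by $u^{-1}$ on both sides, and put $\lambda=u^{-1}v$ and $\rho=vu^{-1}$. This gives
\begin{equation}\label{eq:lr}
\alpha\rho+\beta\lambda+\gamma+\delta\lambda\rho=0.
\end{equation}
Taking the commutator with $\lambda$, we get $(\alpha+\delta\lambda)[\lambda,\rho]=0$. The first factor is nonzero, since it equals $qz$ at $w=0$. Thus $\lambda\rho=\rho\lambda$.

Now replace $\lambda\rho$ by $\rho\lambda$ in \eqref{eq:lr}, and multiply by $v^{-1}$ on both sides. With $\bar u=u^{-1}$ and $\bar v=v^{-1}$, the result is $\alpha\,\bar u\bar v+\beta\,\bar v\bar u+\gamma\,\bar v^2+\delta\,\bar u^2=0$. Equivalently,
\begin{equation}\label{eq:inv}
(w\bar u-z\bar v)(\bar u-\bar v)=q\,(\bar u-\bar v)(w\bar u-z\bar v).
\end{equation}
Put $P=zg(z)-wg(w)$ and $Q=g(z)-g(w)$. Then
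\[
\bar u-\bar v=P,\qquad w\bar u-z\bar v=(w-z)a+zwQ.
\]
At $w=0$, equation \eqref{eq:inv} gives $ag=qga$. Consequently $aP=qPa$, so the terms of \eqref{eq:inv} that contain $a$ cancel. What remains is $QP=qPQ$, which is \eqref{eq:E} for $g$.
\end{proof}

\subsection{The Euclidean algorithm}
We run the Euclidean algorithm on $r_0$ and $r_1$, removing constant terms instead of leading terms. The next lemma ensures that it does not stop early.

\begin{lem}\label{lem:coprime}
If $r\in F[z]$ and $r_0,r_1\in rF[z]$, then $\deg r=0$.
\end{lem}
\begin{proof}
Define a right $F$-linear map $F[z]\to F^n$ by $\sum_lz^lp_l\mapsto(\sum_lx_i^lp_l)_{i=1}^n$. It kills every $z^lr_0$, and hence $r_0F[z]$. By \eqref{eq:interp}, it sends $z^lr_1\in rF[z]$ to $(x_i^ly_i)_i=q^{-l}(y_ix_i^l)_i$. For $0\le l<n$ these vectors are right linearly independent, because the Vandermonde matrix $(x_i^l)$ is invertible. So the space $rF[z]/r_0F[z]$, of dimension $n-\deg r$, maps onto $F^n$.
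\end{proof}

\begin{prp}\label{prp:euclid}
Let $q\ne1$. There are nonzero $a_1,\ldots,a_{2n}\in F^{S_n}$ and polynomials $r_2,\ldots,r_{2n+1}\in F^{S_n}[z]$ such that
\begin{equation}\label{eq:euclid}
r_{k-1}=r_ka_k+zr_{k+1}\quad(1\le k\le 2n),\qquad r_{2n}=1,\qquad r_{2n+1}=0.
\end{equation}
Moreover $r_k(0)\ne0$ for $k\le 2n$, and the series $f_k=r_{k-1}^{-1}r_k$ satisfy
\begin{equation}\label{eq:cf}
f_k^{-1}=a_k+zf_{k+1},\qquad a_kf_{k+1}=qf_{k+1}a_k\qquad(1\le k\le 2n).
\end{equation}
\end{prp}
\begin{proof}
Let $1\le k\le2n$, and suppose that $r_0,\ldots,r_k$ have been constructed. Suppose also that $r_{k-1}(0)\ne0$, that $f_k$ satisfies \eqref{eq:E}, and that for indices up to $k$
\begin{equation}\label{eq:deg}
r_{2j}\text{ is monic of degree }n-j,\qquad \deg r_{2j+1}<n-j.
\end{equation}
For $k=1$ this holds by \eqref{eq:r01} and Lemma \ref{lem:start}.

If $r_k=0$, then $k$ is odd and $r_{k-1}$ has positive degree, by \eqref{eq:deg}. The recursion then shows that $r_0,\ldots,r_k\in r_{k-1}F[z]$, contrary to Lemma \ref{lem:coprime}. Hence $f_k\ne0$, and $r_k(0)\ne0$ by Lemma \ref{lem:step}. Define
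\[
a_k=r_k(0)^{-1}r_{k-1}(0),\qquad r_{k+1}=z^{-1}(r_{k-1}-r_ka_k).
\]
Then $r_{k+1}$ is a polynomial over $F^{S_n}$ that satisfies \eqref{eq:deg}, and $f_k^{-1}=r_k^{-1}r_{k-1}=a_k+zf_{k+1}$. By Lemma \ref{lem:step}, $a_kf_{k+1}=qf_{k+1}a_k$ and $f_{k+1}$ satisfies \eqref{eq:E}. This completes the induction. Finally, \eqref{eq:deg} with $j=n$ says that $r_{2n}=1$ and $r_{2n+1}=0$.
\end{proof}

\subsection{Standard generators for the invariants}
For $c\in\K^\times$, let $\sigma_c$ be the automorphism of $F$ that fixes every $x_i$ and multiplies every $y_i$ by $c$. The following result contains Theorem II for $S_n$. Property (iii) is recorded for use in type $D$.

\begin{thm}\label{thm:Sn}
There are $X_1,\ldots,X_n,Y_1,\ldots,Y_n\in F^{S_n}$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $[X_i,X_j]=[Y_i,Y_j]=0$ and $Y_jX_i=q^{\delta_{ij}}X_iY_j$ for all $i,j$.
\item The skew field that they generate contains the coefficients of $r_0$ and $r_1$.
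\item $X_1=(-1)^nx_1\cdots x_n$. Each $\sigma_c$ multiplies $Y_1$ by $c$ and fixes the other $2n-1$ elements.
\end{enumerate}
The assignment $x_i\mapsto X_i$, $y_i\mapsto Y_i$ extends to an isomorphism $F\simeq F^{S_n}$.
\end{thm}
\begin{proof}
The last assertion follows from (i) and (ii). Indeed, by (ii) and \eqref{eq:interp}, the skew field $D$ generated by the $X_i$ and $Y_i$ satisfies $L^{S_n}\subseteq D$ and $y_i\in LD$. So $D=F^{S_n}$ by Lemma \ref{lem:descent}. By (i), Lemma \ref{lem:growth} then applies with $A=\Oq_q(\K^2)^{\otimes n}$.

If $q=1$, let $X_j$ be the coefficient of $z^{j-1}$ in $r_0$, and put $Y_1=t_0$ and $Y_j=t_{j-1}/t_0$ for $j>1$. Properties (i)--(iii) are then clear.

Let $q\neq1$, and take the $a_k$ and $f_k$ of Proposition \ref{prp:euclid}. The equation $f_k^{-1}=a_k+zf_{k+1}$ shows that an automorphism of $F$ which multiplies $f_k$ by $c\in\K^\times$ multiplies both $a_k$ and $f_{k+1}$ by $c^{-1}$. It therefore multiplies $a_k,a_{k+1},a_{k+2},\ldots$ by $c^{-1},c,c^{-1},\ldots$. We apply this to $\sigma_c$, which multiplies $f_1$ by $c$, and to conjugation by $a_k$, which multiplies $f_{k+1}$ by $q$. This gives
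\begin{equation}\label{eq:a}
\sigma_c(a_l)=c^{(-1)^l}a_l,\qquad a_ka_l=q^{(-1)^{l-k}}a_la_k\quad(k<l).
\end{equation}

Put $b_0=a_1$ and $b_k=a_{k+1}a_k$ for $1\le k<2n$. For $k\ge1$, the alternating signs in \eqref{eq:a} show that $b_k$ is fixed by $\sigma_c$ and commutes with $a_l$ for $l\ne k,k+1$, while $a_kb_k=q^{-1}b_ka_k$ and $a_{k+1}b_k=qb_ka_{k+1}$. Hence $b_0,\ldots,b_{2n-1}$ satisfy
\begin{equation}\label{eq:b}
b_{k+1}b_k=q\,b_kb_{k+1},\qquad b_kb_l=b_lb_k\quad(|k-l|>1).
\end{equation}
Define
\[
X_i=b_{2n-1}b_{2n-3}\cdots b_{2i-1},\qquad Y_i=b_{2i-2}^{-1}\qquad(1\le i\le n).
\]
By \eqref{eq:b}, the $X_i$ commute with each other, and so do the $Y_i$. Conjugation by $Y_j$ multiplies $b_{2j-1}$ by $q$, multiplies $b_{2j-3}$ by $q^{-1}$ if $j>1$, and fixes the other $b_k$. The product $X_i$ contains both of these factors if $i<j$, only the first if $i=j$, and neither if $i>j$. This proves (i).

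The skew field generated by the $X_i$ and $Y_i$ contains all the $b_k$, and hence all the $a_k$. Reading \eqref{eq:euclid} backwards from $r_{2n+1}=0$ and $r_{2n}=1$ gives (ii). Setting $z=0$ in \eqref{eq:euclid} gives $r_0(0)=a_{2n}\cdots a_1=X_1$. Since $\sigma_c(b_0)=c^{-1}b_0$ and $\sigma_c$ fixes the other $b_k$, (iii) follows.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-difference Noether problem in types \texorpdfstring{$B$, $C$ and $D$}{B, C and D}}

We keep $F$ and $L$ as in Section \ref{sec:Sn}. The next result finishes the proof of Theorem II.

\begin{thm}\label{thm:BD}
If $\chara\K\ne2$, then $F^{W(B_n)}\simeq\Fq_{q^2,n}$ and $F^{W(D_n)}\simeq\Fq_{(q,q^2,\ldots,q^2),n}$.
\end{thm}
\begin{proof}
The elements $\xi_i=x_i^2$ and $\eta_i=x_iy_i$ satisfy $\eta_i\xi_i=q^2\xi_i\eta_i$, and their ordered monomials are linearly independent. So they generate a copy $F'\subseteq F$ of $\Fq_{q^2,n}$. Sign changes act trivially on $F'$, and $S_n$ permutes the pairs $(\xi_i,\eta_i)$.

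Apply Theorem \ref{thm:Sn} to $F'$. Let $D\subseteq F^{W(B_n)}$ be the skew field generated by the resulting $X_i$ and $Y_i$. By (ii), $D$ contains the elementary symmetric polynomials in the $x_i^2$, which generate $L^{W(B_n)}$. It also contains elements $t'_l$ with
\begin{equation}\label{eq:interp2}
y_i=\sum_{l=0}^{n-1}x_i^{2l-1}t'_l,\qquad i=1,\ldots,n.
\end{equation}
Lemma \ref{lem:descent} gives $D=F^{W(B_n)}$, and Lemma \ref{lem:growth} gives the first isomorphism.

Now replace the generator $X_1=(-1)^n\theta^2$ by $\theta=x_1\cdots x_n$. The new generators are $W(D_n)$-invariant. They generate a skew field containing both $D$ and $L^{W(D_n)}=L^{W(B_n)}(\theta)$, and by Lemma \ref{lem:descent} this skew field is $F^{W(D_n)}$. The automorphism $u\mapsto\theta^{-1}u\theta$ restricts to $\sigma_q$ on $F'$. By (iii), $Y_1\theta=q\theta Y_1$, and $\theta$ commutes with $X_i$ and $Y_i$ for $i>1$. Lemma \ref{lem:growth}, with $A=\Oq_q(\K^2)\otimes\Oq_{q^2}(\K^2)^{\otimes(n-1)}$, gives the second isomorphism.
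\end{proof}

\section{Reduction via the Gelfand-Tsetlin formulas}\label{sec:red}

From now on the ground field is $\C$, $q$ is not a root of unity, and $U=U_q(\gl_N)$. Let $F$ and $L$ be as in Section \ref{sec:fields}, for the $N^2$ variables
\[
x_{mi}\quad(1\le i\le m\le N),\qquad y_{mi}\quad(1\le i\le m<N).
\]
The variables with first index $m$ form the $m$th \emph{row}. Let $G=W(D_1)\times\cdots\times W(D_N)$, where the $m$th factor acts on the $m$th row as in the introduction, and $W(D_1)$ is trivial.

\begin{prp}\label{prp:phi}
There is an algebra homomorphism $\varphi:U\to F^G$ with
\[
\varphi(E_m^\pm)=\sum_{i=1}^my_{mi}^{\mp1}A_{mi}^\pm,\qquad\varphi(K_m)=q^m\theta_m/\theta_{m-1}.
\]
\end{prp}
\begin{proof}
Let $u$ be a noncommutative polynomial of degree $\ell$ in the generators that vanishes in $U$. Substituting the proposed images in $u$ gives a finite sum $\sum_\gamma y^{-\gamma}R_\gamma$, where $y^{-\gamma}=\prod y_{mi}^{-\gamma_{mi}}$ and $R_\gamma\in L$. Let $\mu$ be a tableau all of whose defining inequalities hold with a margin greater than $\ell$. When $u[\mu]$ is computed from Theorem \ref{thm:GT}, no term is omitted, so
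\[
0=u[\mu]=\sum_\gamma R_\gamma(\mu)[\mu+\gamma].
\]
These tableaux include arbitrarily large cubes of integer points. As $q$ is not a root of unity, the corresponding points $(q^{\mu_{mi}-i})$ are Zariski dense. Hence every $R_\gamma$ is zero, and $\varphi:U\to F$ is well defined.

The $\theta_m$ are $G$-invariant, and permutations within rows fix $\varphi(E_m^\pm)$. Consider a sign change $(\epsilon_{kj})\in G$, so that $\prod_j\epsilon_{kj}=1$ for each $k$. It multiplies the numerator in \eqref{eq:A} by $\epsilon_{mi}^{m\pm1}$ and the denominator by $\epsilon_{mi}^{m-1}\prod_{j\ne i}\epsilon_{mj}=\epsilon_{mi}^m$. Thus it multiplies both $A_{mi}^\pm$ and $y_{mi}^{\mp1}$ by $\epsilon_{mi}$, and fixes their product.
\end{proof}

\begin{thm}\label{thm:red}
The map $\varphi$ induces an isomorphism $\Frac U\simeq F^G$.
\end{thm}
\begin{proof}
Let $D$ be the skew field generated by $\varphi(U)$. By Lemma \ref{lem:growth} it suffices to show that $D=F^G$. By Lemma \ref{lem:descent}(b), this follows once we know that $L^G\subseteq D$ and that all $y_{mi}$ lie in $LD$.

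Let $L_m$ be the field generated by the $x_{kj}$ with $k\le m$. Then $L_m^G$ is generated by the $\theta_k$ and the coefficients of $p_k(z)=\prod_j(z-x_{kj}^2)$, for $k\le m$. Every $\theta_k$ is a scalar multiple of $\varphi(K_1\cdots K_k)$, so it lies in $D$. In particular $L_1^G\subseteq D$. Suppose that $L_m^G\subseteq D$ for some $m<N$, and put $M=L_mD$. We show that $y_{mi}\in M$ for all $i$ and that $L_{m+1}^G\subseteq D$, which proves the theorem by induction.

Put $T_i^\pm=y_{mi}^{\mp1}A_{mi}^\pm$ and $h=\sum_jx_{mj}^2\in D$. For every $k\ge0$, the skew field $D$ contains
\[
\varphi(E_m^\pm)\,h^k=\sum_{i=1}^m\big(h+(q^{\mp2}-1)x_{mi}^2\big)^k\,T_i^\pm.
\]
The $m$ expressions in parentheses are distinct elements of $L_m$. Inverting a Vandermonde matrix, we get $T_i^\pm\in M$. Since $A_{mi}^-\in L_m^\times$, we have $T_i^-\in L_m^\times\,y_{mi}$, and hence $y_{mi}\in M$.

It follows that $y_{mi}M=L_my_{mi}D\subseteq M$, so $A_{mi}^+=y_{mi}T_i^+\in M$. By \eqref{eq:A}, the product $A_{mi}^+\theta_{m+1}$ equals $p_{m+1}(x_{mi}^2)$ up to a factor in $L_m^\times$. Thus $p_{m+1}(x_{mi}^2)\in M$ for $i=1,\ldots,m$. The polynomial $p_{m+1}$ is monic, with constant term $\pm\theta_{m+1}^2\in D$. Inverting the matrix $(x_{mi}^{2l})_{1\le i,l\le m}$ shows that its other $m$ coefficients lie in $M$. They are $G$-invariant, so they lie in $D$ by Lemma \ref{lem:descent}(a). Hence $L_{m+1}^G\subseteq D$.
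\end{proof}

\section{Proof of the quantum Gelfand-Kirillov conjecture for \texorpdfstring{$\gl_N$}{glN}}

We keep the notation of Section \ref{sec:red}. Consider the Noetherian domain
\[
A=\C[Z_1,\ldots,Z_N]\otimes\bigotimes_{m=1}^{N-1}\Big(\Oq_q(\C^2)\otimes\Oq_{q^2}(\C^2)^{\otimes(m-1)}\Big).
\]
We have $\GKdim A=N^2$, and $\Frac A$ is the right hand side of \eqref{eq:thmI}.

For $m<N$, Theorem \ref{thm:BD} maps the $m$th factor in parentheses into the skew field of the $m$th row, and the image generates the $W(D_m)$-invariants of that skew field. Send $Z_1,\ldots,Z_{N-1}$ to the first $N-1$ elementary symmetric polynomials in $x_{N1}^2,\ldots,x_{NN}^2$, and send $Z_N$ to $\theta_N$. Different rows commute, so these maps combine into a homomorphism $A\to F^G$.

The skew field $D$ generated by its image contains $L^G$, and every $y_{mi}$ lies in $LD$ by \eqref{eq:interp2}. Lemmas \ref{lem:descent} and \ref{lem:growth} give $\Frac A\simeq F^G$. Together with Theorem \ref{thm:red}, this proves Theorem I. \qed

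\section{Appendix}

\subsection{Example: two variables}
Let $n=2$. Then $r_0=z^2-e_1z+e_2$ and $r_1=t_0+zt_1$, where $e_1=x_1+x_2$, $e_2=x_1x_2$ and
\[
t_0=(x_1-x_2)^{-1}(x_1y_2-x_2y_1),\qquad t_1=(x_1-x_2)^{-1}(y_1-y_2).
\]
Put $h=e_1+t_1t_0^{-1}e_2$. The algorithm gives $r_2=z-h$, $r_3=t_1+h^{-1}t_0$ and $r_4=1$, with quotients
\[
a_1=t_0^{-1}e_2,\qquad a_2=-h^{-1}t_0,\qquad a_3=-r_3^{-1}h,\qquad a_4=r_3.
\]
The standard generators of $\Fq_{q,2}^{S_2}$ are therefore
\[
X_1=e_2,\qquad Y_1=e_2^{-1}t_0,\qquad X_2=-h,\qquad Y_2=t_0^{-1}(t_1+h^{-1}t_0).
\]

\end{document}
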